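\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\def\d{\partial}
\def\f{\frac}

\begin{document}
\title{Regular bi-flat $F$-manifolds and Painlev\'e transcendents:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arsie and Lorenzoni proved that regular bi-flat $F$-manifolds of dimension three are
locally described by the full Painlev\'e equations P$_{VI}$, P$_{V}$ and P$_{IV}$,
the equation being selected by the Jordan type of $L=E\circ$. We give a short proof
which treats the three types together and can be checked by hand.

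The structure is encoded in one parallel operator, $V=\nabla E-1$. If $\Pi$ is a
parallel $V$-invariant plane field containing the unity $e$, the transcendent is the
number $y$ for which $(L-y)^{-1}e$ lies in $\Pi$. Differentiating two vector
identities gives a polynomial Hamiltonian system for $y$, and the converse follows by
comparing initial data. We need neither isomonodromy theory nor any non-resonance
assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

An $F$-manifold, in the sense of Hertling and Manin \cite{HM}, is a manifold $M$ whose
tangent spaces carry a commutative associative product $\circ$ with unity $e$, subject to
$$
{\rm Lie}_{X\circ Y}(\circ)=X\circ{\rm Lie}_Y(\circ)+Y\circ{\rm Lie}_X(\circ).
$$
An \emph{Euler vector field} is a vector field $E$ with ${\rm Lie}_E(\circ)=\circ$.
Where $E$ is invertible it defines the dual product $X*Y=E^{-1}\circ X\circ Y$
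\cite{manin}. We write $c$ and $c^*$ for the tensors of the two products.
All data are holomorphic.

\begin{defi}[\cite{AL13,AL}]
A \emph{bi-flat $F$-manifold} is an $F$-manifold with an invertible Euler vector field
$E$ and two flat torsionless connections $\nabla$, $\nabla^*$ such that:
\begin{enumerate}
\item $\nabla e=0$ and $(\nabla_Xc)(Y,Z)=(\nabla_Yc)(X,Z)$;
\item $\nabla^*E=0$ and $(\nabla^*_Xc^*)(Y,Z)=(\nabla^*_Yc^*)(X,Z)$;
\item $(d_{\nabla^*}-d_{\nabla})(X\circ)=0$ for all vector fields $X$.
\end{enumerate}
It is \emph{regular} if, at each point, different Jordan blocks of $L=E\circ$ have
different eigenvalues.
\end{defi}

Our purpose is to reprove the main result of \cite{AL}, in the following form.

\begin{thm}\label{main}
Three-dimensional regular bi-flat $F$-manifolds are locally parametrized by the
solutions of the full equation {\rm P}$_{VI}$, {\rm P}$_{V}$ or {\rm P}$_{IV}$,
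according as $L$ has three, two or one distinct eigenvalues. More precisely:
\begin{enumerate}
\item In canonical coordinates, bi-flat structures correspond bijectively to the
solutions of a system of six first order ODEs. Both connections are explicit in terms
of the solution.
\item Apart from the degenerate cases of Section \ref{degsec}, fixing four constants of
motion reduces this system to the Painlev\'e equation. Conversely, every solution of the
Painlev\'e equation, for every value of its parameters, comes from a bi-flat structure,
which is recovered by rational formulas.
\item In the degenerate cases the system reduces to a Riccati equation or to an
elementary quadrature.
\end{enumerate}
\end{thm}

As in \cite{AL}, the last parameter $\delta$ of P$_V$ is understood to be non-zero.
The exact bijection behind the second point is Theorem \ref{reduction}.
The results of \cite{AL} on three or more flat connections are not discussed here.

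The semisimple case goes back to \cite{AL13,L14}, where a Darboux--Egorov system is
reduced to the sigma form of P$_{VI}$. The general statement has been proved in two
ways. In \cite{AL} the Christoffel symbols and the six ODEs are computed separately for
each Jordan type. In each non-semisimple case the system is then turned into a third
order equation, which is lowered by an integrating factor and brought to Painlev\'e form
by several substitutions. Kawakami and Mano \cite{KM}, extending work of Kato, Mano and
Sekiguchi \cite{KMS}, gave a conceptual proof for generic solutions. It passes through
generalized Okubo systems, the Jimbo--Miwa--Ueno theory of isomonodromic deformations and
the known $2\times2$ linear problems of the Painlev\'e equations, and it assumes that
$\nabla E$ is diagonalizable and non-resonant.

The proof below uses one external result, the canonical coordinates of David and
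Hertling \cite{DH}. This result concerns only the underlying $F$-manifold and is also the
starting point of \cite{AL}. The simplification comes from the frame
$$
(L-y)^{-1}e,\qquad e,\qquad (L-y)e ,
$$
in which $L-y$ is a companion matrix and $\nabla E$ preserves a flag, whatever the Jordan
type. One short computation in this frame yields the Painlev\'e Hamiltonian system. The
types have to be separated only at the end, to read off the parameters.

Several ingredients have antecedents. Proposition \ref{dual} is known, see
\cite[Theorem 4.4]{AL17} and \cite[Lemmas 4.2, 4.3]{KoMS}; we include a proof.
Connections determined by a regular or cyclic vector field, as in Lemma \ref{adapted},
are studied in \cite{LPG,AL26}. Equation \eqref{lax} is an analogue of Dubrovin's
equation for the matrix $V$ of a Frobenius manifold \cite{D}, and initial value theorems
of this kind appear in \cite{DH,KM}. Our variables $y,p$ are modelled on the classical
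definition of the transcendent as the zero of an off-diagonal entry of a Lax matrix
\cite{JM} and on spectral Darboux coordinates \cite{HW}. For P$_{VI}$, that definition
was carried over to $3\times3$ systems through Harnad's duality \cite{H,Maz,B,DG}.
The Hamiltonians we arrive at are, up to normalization, those of Okamoto \cite{O}.

Section \ref{flatsec} reduces the axioms to one matrix ODE and finds its first
integrals. Section \ref{painlevesec} contains the reduction to the Painlev\'e equations
and its converse. Section \ref{degsec} treats the degenerate cases. These three
sections prove the three points of Theorem \ref{main}, in order.

\section{Flatness conditions}\label{flatsec}

\subsection{Canonical coordinates}

\begin{thm}[{\cite[Theorem 3]{DH}}]
A germ of regular $F$-manifold with Euler vector field is a product of germs, one for
each Jordan block of $L$. The factor of a block of size $m$ has coordinates
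$u^1,\dots,u^m$ in which $\d_i\circ\d_j=\d_{i+j-1}$ (zero if $i+j-1>m$), $e=\d_1$ and
$E=\sum_iu^i\d_i$.
\end{thm}

In dimension three we may therefore take $M$ to be an open subset of one of the algebras
$A$ in the table below. Each tangent space is identified with $A$, and $E$ is the
position vector. We denote by $C_X$ the operator $X\circ$. Then $L=C_E$, and the
operator-valued $1$-form $C$ has constant coefficients and satisfies $dL=C$.

Regularity says that $e$, $E$ and $E^2:=E\circ E$ form a frame. In particular,
\begin{equation}\label{cyclic}
\text{an operator which commutes with $L$ and annihilates $e$ is zero.}
\end{equation}
The regular points of $A$ are the points $\sigma e+\rho\,(\d_2+t\d_3)$ with $\rho\neq0$
and $\tau(t)\ne0$, where $\tau$ is given in the table. In the coordinates
$(\sigma,\rho,t)$ we have $e=\d_\sigma$, $E=\sigma\d_\sigma+\rho\d_\rho$ and
$\d_t=\rho\d_3$. Let $\ell$ be the line $\sigma=0$, $\rho=1$. Along $\ell$,
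\begin{equation}\label{line}
E=\d_2+t\d_3,\qquad \det(\lambda-L)=P(\lambda),\qquad f(E)=\tau\,\d_t ,
\end{equation}
with the following monic polynomials $P$ and $f$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
\text{type}&A&\d_1,\ \d_2,\ \d_3&P(\lambda)&f(\lambda)&\tau\\ \hline
{\rm VI}&\C\times\C\times\C&\text{idempotents}
 &\lambda(\lambda-1)(\lambda-t)&\lambda(\lambda-1)&t(t-1)\\
{\rm V}&\C\times\C[\epsilon]/(\epsilon^2)&(1,0),\,(0,1),\,(0,\epsilon)
 &\lambda(\lambda-1)^2&\lambda(\lambda-1)&t\\
{\rm IV}&\C[\epsilon]/(\epsilon^3)&1,\ \epsilon,\ \epsilon^2
 &\lambda^3&\lambda^2&1
\end{array}
$$

\subsection{The two connections}

We call a connection $\nabla=d+\Gamma$ \emph{adapted} if it is torsionless,
$\nabla e=0$ and $\nabla c$ is symmetric. The last condition is the same as
$d_\nabla C=0$. Flatness is not required, and $E$ need not be invertible.

\begin{lemma}\label{adapted}
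The map $\nabla\mapsto V=\nabla E-1$ is a bijection from adapted connections to operator
fields with $Ve=0$. Its inverse is given by
\begin{equation}\label{Gamma}
\Gamma_e=0,\qquad\Gamma_E=V,\qquad\Gamma_{E^2}=LV+VL-C_{VE}.
\end{equation}
Moreover
\begin{equation}\label{nablaL}
\nabla L=C+[V,C].
\end{equation}
\end{lemma}

\begin{proof}
The conditions $\nabla e=0$ and $d_\nabla C=0$ read
\begin{equation}\label{sym}
\Gamma_Xe=0,\qquad[\Gamma_X,C_Y]=[\Gamma_Y,C_X].
\end{equation}
Applying the second to $e$ gives $\Gamma_XY=\Gamma_YX$, so they already imply that
$\nabla$ is torsionless. Hence $\nabla_XE=X+\Gamma_EX$, that is $V=\Gamma_E$. Taking
$Y=E$ we find
\begin{equation}\label{char}
\Gamma_Xe=0,\qquad[\Gamma_X,L]=[V,C_X].
\end{equation}
This gives \eqref{nablaL}, and by \eqref{cyclic} it determines $\Gamma$ in terms of $V$.

Conversely, let $Ve=0$ and define $\Gamma$ by \eqref{Gamma}. The three operators
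annihilate $e$. In the frame $e,E,E^2$, the only non-trivial case of the second equation
in \eqref{sym} is $[\Gamma_{E^2},L]=[V,L^2]$, which holds.
\end{proof}

\begin{prop}\label{dual}
Let $E$ be invertible. An adapted connection $\nabla$ belongs to a bi-flat structure if
and only if $\nabla V=0$. The second connection is then
$\nabla^*_XY=\nabla_XY-(1+V)(X*Y)$.
\end{prop}

\begin{proof}
Put $\mu=1+V$ and $C^*=L^{-1}C$. For $\nabla^*=\nabla+S$, the third axiom says that
$S_Y(X\circ Z)=S_Z(X\circ Y)$. Taking $Z=e$, we see that it is equivalent to $S=S_eC$.
Such a $\nabla^*$ is torsionless and has $\nabla^*E=\mu+S_eL$. Thus $\nabla^*E=0$ holds
exactly for $S=-\mu C^*$.

Multiplication operators commute, so $C\wedge C^*=C^*\wedge C^*=0$, and \eqref{nablaL}
gives
$$
d_\nabla C^*=-L^{-1}(C+\mu C-C\mu)\wedge C^*=C^*\wedge\mu C^* .
$$
Writing $R$ and $R^*$ for the curvatures, we deduce
\begin{align*}
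d_{\nabla^*}C^*&=d_\nabla C^*+S\wedge C^*+C^*\wedge S=0,\\
R^*&=R+d_\nabla S+S\wedge S=R-\nabla V\wedge C^* .
\end{align*}
By the first line $\nabla^*c^*$ is always symmetric, so only flatness is in question.

If $\nabla V=0$, applying $d_\nabla$ to \eqref{nablaL} gives $[R,L]=0$. Since $Re=0$, we
get $R=0$ by \eqref{cyclic}, and then $R^*=0$. Conversely, if $R=R^*=0$, then
$(\nabla_XV)(e*Z)=(\nabla_eV)(X*Z)$ for all $X,Z$. For $Z=E$ this gives
$(\nabla_eV)X=(\nabla_XV)e=0$. The right-hand side therefore vanishes for all $Z$, and so
$\nabla_XV=0$.
\end{proof}

\subsection{A system of six ODEs and its first integrals}

\begin{prop}\label{ode}
Germs of bi-flat structures at a regular invertible point $(\sigma_0,\rho_0,t_0)$ of $A$
correspond bijectively to germs at $t_0$ of solutions $V(t)$ of
\begin{equation}\label{lax}
\tau\f{dV}{dt}=[V,\,LV+VL-C_{VE}],\qquad Ve=0,
\end{equation}
where $E$ and $L$ are evaluated on $\ell$. For every fixed $Y\in A$, the function
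$\tr(VC_Y)$ is a first integral.
\end{prop}

\begin{proof}
The condition $\nabla V=0$ reads $dV=[V,\Gamma]$. By \eqref{Gamma}, its components along
$e$ and $E$ say that $V$ depends only on $t$. Then $\Gamma_{\d_t}$ also depends only on
$t$, because \eqref{char} divided by $\rho$ is
$[\Gamma_{\d_t},C_{\d_2+t\d_3}]=[V,C_{\d_3}]$. We may thus write the remaining component
on $\ell$. There $\tau\d_t=f(E)$ equals $E^2$ modulo $e$ and $E$, and we obtain
\eqref{lax}. Its right-hand side annihilates $e$, so it is an ODE on the six-dimensional
space $\{V:Ve=0\}$.

Next consider
$$
T(Z,X,Y)=\tr\big([\Gamma_Z,\Gamma_X]C_Y\big)=\tr\big(\Gamma_Z[\Gamma_X,C_Y]\big).
$$
This tensor is skew in $Z,X$ and, by \eqref{sym}, symmetric in $X,Y$. Hence it vanishes,
and $X\big(\tr(VC_Y)\big)=T(E,X,Y)=0$.
\end{proof}

\begin{rmk}
In type VI the off-diagonal entries of $V$ are $(u^i-u^j)\Gamma^i_{ij}$, the functions
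called $F_{ij}$ in \cite{AL}. The arguments above also apply to smooth real structures
given in canonical coordinates. Since the solutions of \eqref{lax} are analytic, such
structures are restrictions of holomorphic ones.
\end{rmk}

\section{Bi-flat $F$-manifolds in dimension three and Painlev\'e equations}
\label{painlevesec}

\subsection{The reduction}

A solution $V(t)$ defines $\nabla$ for all $\sigma$ and all $\rho\neq0$, so from now on
we work along $\ell$. Let $D=\nabla_{f(E)}$, which acts on functions as $\tau\,d/dt$.
By \eqref{nablaL},
\begin{equation}\label{D}
De=0,\qquad DV=0,\qquad DL=f(L)+[V,f(L)].
\end{equation}

\begin{defi}
A \emph{marking} of a bi-flat structure is a parallel field of planes $\Pi\subset A$
along $\ell$ such that $e\in\Pi$ and $V\Pi\subset\Pi$.
\end{defi}

By parallel transport, markings correspond to eigenlines of $V(t_0)$ on $A/\C e$. So a
marking always exists, and there are at most two unless $V$ is scalar on $A/\C e$.

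Let $a$ and $b$ be the eigenvalues of $V$ on $A/\Pi$ and on $\Pi/\C e$. They are constant
by \eqref{D}. By Proposition \ref{ode}, so is the covector
$$
\theta(Y)=\tr(BC_Y),\qquad\text{where } B=V-b .
$$
We put $\theta_i=\theta(\d_i)$. Since $\theta(e)=a-2b$, the four constants
$a,\theta_1,\theta_2,\theta_3$ determine $b$.

The planes containing $e$ are parametrized by $y\in\C\cup\{\infty\}$, through
$$
\Pi={\rm span}\big(e,\;E^2+(y-\tr L)E\big),
$$
with $\Pi={\rm span}(e,E)$ for $y=\infty$. A marking thus defines a function $y(t)$. We
call the marking \emph{admissible} at $t_0$ if $y(t_0)$ is neither $\infty$ nor a root of
$P$. In that case the Cayley--Hamilton theorem gives
$-P(y)(L-y)^{-1}e\equiv E^2+(y-\tr L)E$ modulo $e$, so that
$$
\Pi={\rm span}\big(e,\;(L-y)^{-1}e\big).
$$

Finally we set
\begin{equation}\label{Qg}
Q(\lambda)=P(\lambda)\,\theta\big((\lambda-L)^{-1}e\big),\qquad g=\f{f+Q}{P}.
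\end{equation}
As $Q/P=\sum_{k\ge0}\theta(E^k)\lambda^{-k-1}$, for each $t$ the map $\theta\mapsto Q$ is
an isomorphism from $A^*$ onto the polynomials of degree at most two. Below, $P$ and $g$
are regarded as functions of $(y,t)$, and the subscripts $y$, $t$ denote partial
derivatives. For a rational function of $y$, the symbol $[\,\cdot\,]_-$ denotes the sum of
its principal parts at the finite poles.

\begin{thm}\label{reduction}
Germs of bi-flat structures with a marking admissible at $t_0$ correspond bijectively to
the data $(a,\theta_1,\theta_2,\theta_3;\,y)$, where the four constants are arbitrary and
$y$ is a germ at $t_0$, with $P(y(t_0))\ne0$, of a holomorphic solution of
\begin{equation}\label{master}
\f{d^2y}{dt^2}=\f{P_y}{2P}\Big(\f{dy}{dt}\Big)^2
+\Big(\f{P_t}{P}-\f{\tau_t}{\tau}\Big)\f{dy}{dt}+\f{P}{\tau^2}\,U,
\end{equation}
\begin{equation}\label{U}
U=\f{(a+1)^2}{2}+\f12\,\d_y[Pg^2]_-+\tau g_t .
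\end{equation}
The operator $V$ is a rational function of $t$, $y$, $dy/dt$ and the constants.
\end{thm}

\begin{proof}
\emph{The frame.} Put $K=L-y$, $w=K^{-1}e$ and $v=Ke$. Denote by $P_k,f_k,Q_k$ the
coefficients of $x^k$ in $P(y+x)$, $f(y+x)$, $Q(y+x)$. The vectors $w,e,v$ form a basis
and $w,e$ span $\Pi$. In this basis
\begin{equation}\label{matrices}
K=\begin{pmatrix}0&0&-P_0\\1&0&-P_1\\0&1&-P_2\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&s\\p&-b&r\\0&0&a-b\end{pmatrix}
\end{equation}
for some functions $p,r,s$. Now $Q(y+x)=\det(x-K)\tr\big(B(x-K)^{-1}\big)$ is the
coefficient of $\zeta$ in
$$
\det(x-K+\zeta B)=x\Big[(x-\zeta b)\big(x+P_2+\zeta(a-b)\big)+P_1+\zeta r\Big]
+(P_0+\zeta s)(1-\zeta p).
$$
Therefore
\begin{equation}\label{rs}
Q_0=s-pP_0,\qquad Q_1=r-bP_2,\qquad Q_2=a-2b .
\end{equation}

\emph{The equations of motion.} We differentiate the two identities
$$
Kw=e,\qquad Bw=pe .
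$$
Since $\Pi$ is parallel, $Dw=mw+ne$ for some functions $m,n$. By \eqref{D} we get
\begin{equation}\label{two}
me+nv=(Dy)\,w-(DL)w,\qquad Dp=mp-nb .
\end{equation}
Here $DL=f(L)+f_1[B,K]+[B,K^2]$, and from \eqref{matrices}
\begin{align*}
f(L)w&=f_0w+f_1e+v,\\
[B,K]w&=Be-pKe=-be-pv,\\
[B,K^2]w&=Bv-pKv=(s+pP_0)w+(r+pP_1)e+(a-b+pP_2)v .
\end{align*}
The three components of the first equation in \eqref{two} are thus
$$
Dy=f_0+s+pP_0,\qquad -m=(1-b)f_1+r+pP_1,\qquad -n=1+a-b+p(P_2-f_1).
$$
We insert $m$ and $n$ in the second equation and use \eqref{rs}. With
$\kappa=b(b-a-1)$, the result is
\begin{equation}\label{ham}
Dy=2P_0\,p+f_0+Q_0,\qquad Dp=-P_1p^2-(f_1+Q_1)\,p-\kappa .
\end{equation}
These are Hamilton's equations for the polynomial $H=Pp^2+Pg\,p+\kappa y$.

\emph{Elimination of $p$.} Put $z=Dy/P=2p+g$, so that $4p(p+g)=z^2-g^2$. Then
\eqref{ham} gives
$$
Dz=-2P_y\,p(p+g)+Pgg_y+\tau g_t-2\kappa
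=-\tfrac12P_yz^2+\tfrac12\d_y(Pg^2)+\tau g_t-2\kappa .
$$
The polynomial part of $Pg^2=(f+Q)^2/P$ has $y$-derivative $(1+a-2b)^2$, and
$(1+a-2b)^2-4\kappa=(a+1)^2$. Hence $Dz=-\frac12P_yz^2+U$. Substituting
$z=\frac{\tau}{P}\frac{dy}{dt}$ we obtain \eqref{master}.

\emph{The converse.} By Proposition \ref{ode}, an admissibly marked germ is the same
thing as its initial value $(V,\Pi)$ at $t_0$. By \eqref{matrices}, this is an arbitrary
set of numbers $(a,b,r,s,y,p)$ with $P(y)\neq0$. By \eqref{rs} we can exchange $(b,r,s)$
for $Q$, that is for $\theta$. By the first equation in \eqref{ham} we can exchange $p$
for $dy/dt$. So marked germs correspond bijectively to the choices of the four constants
together with initial data for \eqref{master}, as claimed. The same formulas, read at any
$t$, express $V=B+b$ rationally in terms of $y$ and $dy/dt$.
\end{proof}

It remains to write out \eqref{master} for the three rows of the table.

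\subsection{The case of three distinct eigenvalues}

Here $P=y(y-1)(y-t)$, $\tau=t(t-1)$ and
$$
g=\f{\theta_1}{y}+\f{\theta_2}{y-1}+\f{\theta_3+1}{y-t},\qquad
[Pg^2]_-=\f{\theta_1^2\,t}{y}-\f{\theta_2^2\,(t-1)}{y-1}
+\f{(\theta_3+1)^2\,t(t-1)}{y-t}.
$$
Equation \eqref{master} is therefore P$_{VI}$,
\begin{align*}
\f{d^2y}{dt^2}={}&\f12\Big(\f1y+\f1{y-1}+\f1{y-t}\Big)\Big(\f{dy}{dt}\Big)^2
-\Big(\f1t+\f1{t-1}+\f1{y-t}\Big)\f{dy}{dt}\\
&+\f{y(y-1)(y-t)}{t^2(t-1)^2}
\Big(\alpha+\beta\f{t}{y^2}+\gamma\f{t-1}{(y-1)^2}+\delta\f{t(t-1)}{(y-t)^2}\Big),
\end{align*}
with
$$
\alpha=\f{(a+1)^2}{2},\qquad\beta=-\f{\theta_1^2}{2},\qquad
\gamma=\f{\theta_2^2}{2},\qquad\delta=\f{1-\theta_3^2}{2}.
$$
All values of the four parameters occur.

\subsection{The case of two distinct eigenvalues}

Here $P=y(y-1)^2$, $\tau=t$ and
$$
g=\f{\theta_1}{y}+\f{\theta_2+1}{y-1}+\f{\theta_3t}{(y-1)^2},\qquad
[Pg^2]_-=\f{\theta_1^2}{y}+\f{\theta_3^2t^2+2(\theta_2+1)\theta_3t}{y-1}
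+\f{\theta_3^2t^2}{(y-1)^2}.
$$
Hence
$$
U=\f{(a+1)^2}{2}-\f{\theta_1^2}{2y^2}-\f{\theta_2\theta_3t}{(y-1)^2}
-\f{\theta_3^2t^2(y+1)}{2(y-1)^3},
$$
and \eqref{master} is P$_V$,
$$
\f{d^2y}{dt^2}=\Big(\f1{2y}+\f1{y-1}\Big)\Big(\f{dy}{dt}\Big)^2-\f1t\f{dy}{dt}
+\f{(y-1)^2}{t^2}\Big(\alpha y+\f{\beta}{y}\Big)+\gamma\f yt+\delta\f{y(y+1)}{y-1},
$$
with
$$
\alpha=\f{(a+1)^2}{2},\qquad\beta=-\f{\theta_1^2}{2},\qquad
\gamma=-\theta_2\theta_3,\qquad\delta=-\f{\theta_3^2}{2}.
$$
For $\theta_3\ne0$ we obtain all values of the parameters with $\delta\neq0$.

\subsection{The case of a single eigenvalue}

Here $P=y^3$ and $\tau=1$. With $h=\theta_2+\theta_3t$ we have
$$
g=\f{\theta_1+1}{y}+\f{h}{y^2}+\f{\theta_3}{y^3},\qquad
[Pg^2]_-=\f{h^2+2(\theta_1+1)\theta_3}{y}+\f{2h\theta_3}{y^2}+\f{\theta_3^2}{y^3}.
$$
In terms of $q=1/y$, equation \eqref{master} becomes
$$
\f{d^2q}{dt^2}-\f1{2q}\Big(\f{dq}{dt}\Big)^2=-\f Uq
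=\f32\theta_3^2q^3+2h\theta_3q^2+\Big(\f{h^2}{2}+\theta_1\theta_3\Big)q-\f{(a+1)^2}{2q}.
$$
For $\theta_3\neq0$, choose $k$ with $k^2=2\theta_3$ and put $\tilde y=kq$,
$\tilde t=h/k$. Then $d\tilde t/dt=k/2$, and we obtain P$_{IV}$,
$$
\f{d^2\tilde y}{d\tilde t^2}=\f1{2\tilde y}\Big(\f{d\tilde y}{d\tilde t}\Big)^2
+\f32\tilde y^3+4\tilde t\,\tilde y^2+2(\tilde t^2-\alpha)\tilde y+\f{\beta}{\tilde y},
\qquad\alpha=-\theta_1,\quad\beta=-2(a+1)^2 .
$$
Again all values of the parameters occur. This proves the second point of
Theorem \ref{main}.

\section{The degenerate cases}\label{degsec}

Two situations remain. The first is $\theta_3=0$ in types V and IV, which is the case
$I_1=0$ set aside in \cite{AL}. Theorem \ref{reduction} still applies. Now $H$ does not
depend on $t$, so it is a first integral, and
$$
(Dy)^2=(Pg)^2+4P\,(H-\kappa y).
$$
The right-hand side is a polynomial in $y$ of degree at most four, with constant
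coefficients. It is divisible by $(y-1)^2$ in type V and by $y^2$ in type IV. So $y$ is
found by an elementary quadrature.

The second is that of a \emph{singular} marking, for which $y\equiv\infty$ or
$P(y)\equiv0$. Any other marking is admissible outside a discrete set of values of $t$.

\begin{prop}
For a singular marking, \eqref{lax} reduces to a Riccati equation with rational
coefficients.
\end{prop}

\begin{proof}
The function $y$ is one of $\infty,0,1,t$, so the flag $\C e\subset\Pi\subset A$ is a
known rational function of $t$. Two operators which annihilate $e$, preserve $\Pi$ and
have the same $a,b$ differ by an element $N$ of the three-dimensional space of operators
strictly triangular with respect to this flag. We have $\tr(NC_Y)=0$ for all such $N$ if
and only if $C_Y$ preserves the flag, that is, if and only if $Y\in\C e$. Fixing $\theta$
therefore imposes exactly two independent conditions on $N$. Hence
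$V=V_0(t)+\xi(t)V_1(t)$ with known rational $V_0$ and $V_1\neq0$. Since \eqref{lax} is
quadratic in $V$, any of its entries in which $V_1$ does not vanish is a Riccati equation
for $\xi$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
The initial values $(V,\Pi)$ form a vector bundle over the projective line of planes
$\Pi$, and the admissible ones fill the complement of finitely many fibres. By
continuity, for a singular marking $y$ (or $1/y$) still solves \eqref{master} with
denominators cleared. Substituting $y=\infty,0,1,t$ shows that singular markings occur
only if $(a+1)\theta_1\theta_2\theta_3=0$. For all other values of the constants, neither
degenerate case arises.
\end{rmk}

\end{document}
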